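\documentclass[11pt,letterpaper]{llncs}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[ruled,vlined]{algorithm2e}
\usepackage{hyperref}

\newcommand{\aut}{\mathcal A}
\newcommand{\rank}{\mathrm{rank}}
\newcommand{\wid}{\mathrm{width}}

\title{Indexing NFAs by Co-lexicographic Width:\\ a Short Proof with Sorted Arrays}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
Suppose that an NFA is known in advance and that we want to find, for many patterns, the states at which each pattern can end. Cotumaccio, D'Agostino, Policriti and Prezza proved that polynomial preprocessing and linear space suffice to answer a query of length $\pi$ in $O(\pi p^2\log(p\sigma))$ time, where $\sigma$ is the alphabet size and $p$ is the \emph{co-lex width} of the NFA. This holds although $p$ is NP-hard to compute. Their proof orders the languages of the states and relies on wavelet trees and range-minimum structures. Later proofs construct a quotient automaton and apply a succinct index to it.

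Here we prove the full theorem without any of these tools. Each group of edges is stored as two arrays, the sources and the targets, \emph{sorted separately}. This forgets which source goes with which target, but no search can notice: if two edges cross, a search follows both or neither. The only result we import is that a minimum chain partition can be found by bipartite matching. A few additional lines improve the query time to $O(\pi p(p+\log\sigma))$.
\end{abstract}

\section{Introduction}

An index for a finite automaton is a data structure that finds the states reached by the paths spelling a given pattern. Without an index, a pattern of length $\pi$ is matched against an NFA with $m$ edges in $O(\pi m)$ time. Equi et al.~\cite{EMT} showed that, under the Strong Exponential Time Hypothesis, polynomial preprocessing cannot lower the exponent of either factor. Particular automata can still be much easier. The \emph{Wheeler} automata of Gagie et al.~\cite{GMS} have a total order on their states in which every pattern reaches an interval, so a search only has to track two endpoints. Cotumaccio and Prezza~\cite{CP} extended the method to all NFAs by means of partial orders, called \emph{co-lex orders}. If such an order splits into $p$ chains, a search tracks $p$ intervals and spends $O(p^2\log(p\sigma))$ time per letter.

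The least possible $p$ is the \emph{width} of the NFA, and computing it is NP-hard~\cite{GT,CP}. The main theorem of Cotumaccio, D'Agostino, Policriti and Prezza~\cite[Thm.~1]{PartII} says that a linear-space index with the above query time, for the least $p$, can nevertheless be built in polynomial time.

Their proof decides, for each pair of states, whether some co-lex order contains it. It then extracts a partial order from the strongly connected components of the resulting relation. That order need not be co-lex, so the interval property is recovered through a second order, defined on the languages of the states. The endpoints of the intervals are found with bitvectors, wavelet trees and range-minimum structures.

The simplest earlier proof that we know is due to Cotumaccio~\cite{Cot}. He drops antisymmetry and transitivity from the definition of a co-lex order, and shows that the resulting \emph{co-lex relations} are closed under union and transitive closure. Hence there is a maximum one, which is a preorder, and he computes it from a characterization by pairs of paths. He then collapses equivalent states, proves that the quotient has a co-lex order and gives the same answers to queries, and applies the succinct index of~\cite{CP} to it. Becker et al.~\cite{BKPT} follow this plan with a coarser quotient.

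We show that the preorder can be searched as it is, on the original automaton and with ordinary arrays. The proof has three steps.
\begin{enumerate}
\item[(1)] We express both co-lex axioms by one monotone operator that preserves preorders. Iterating it gives the preorder, its transitivity, the bound on its width and the algorithm in a single induction.
\item[(2)] We observe that, among the equally labeled edges between two chains, a search never separates two edges that cross. Their sources and targets can therefore be sorted separately. This is the main point: it replaces the quotient of~\cite{Cot,BKPT} as well as the range-minimum structures of~\cite{PartII}.
\item[(3)] What remains of a query is binary search. Sampled pointers make its cost independent of the number of states, so no succinct data structure is needed.
\end{enumerate}

Several ingredients are known, and we prove them again to keep the paper self-contained. The preorder obtained in (1) is Cotumaccio's maximum co-lex relation, and Lemma~\ref{lem:step}(1) is the \emph{path coherence} of~\cite{GMS,CP,Cot}. Iterated refinement goes back to Moore~\cite{Moore} and was applied to sorting automata in~\cite{Refine}. The tie-breaking in Lemma~\ref{lem:sort} and the loop over pairs of chains come from~\cite{PartII}. For edges that do not cross, pairing sorted sources with sorted targets is the principle behind the FM-index~\cite{FM,GMS}. The sampling in (3) is an elementary form of the chunking of Golynski et al.~\cite{GMR}.

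Section~\ref{sec:notation} fixes the notation, Section~\ref{sec:colex} introduces the operator, and Section~\ref{sec:index} builds the index. Complete proofs are collected in the appendix.

\section{Notation}\label{sec:notation}

A \emph{preorder} $\sqsubseteq$ is a reflexive and transitive relation. A \emph{chain} is a set of pairwise comparable elements, and the \emph{width} is the least number of chains that partition the ground set. A set $S$ is \emph{convex} if $u\sqsubseteq v\sqsubseteq w$ and $u,w\in S$ imply $v\in S$. We use one classical result~\cite{Fulkerson}: \emph{a partition of a finite partial order into the least number of chains can be computed in polynomial time}, from one maximum bipartite matching.

Let $\aut=(Q,s,\delta,F)$ be an NFA over $\Sigma=\{1,\dots,\sigma\}$, with language $\mathcal L(\aut)$. If $v\in\delta(u,a)$, then $(u,v,a)$ is an \emph{edge} with \emph{source} $u$, \emph{target} $v$ and \emph{label} $a$. We adopt the standing assumptions of~\cite{PartII}: all states are reachable from $s$, no edge enters $s$, and the edges entering a state $v\ne s$ share one label $\lambda(v)$.

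We introduce a letter $\#=0$, put $\lambda(s)=\#$, and add the loop $(s,s,\#)$. Now \emph{every state has an incoming edge}. Let $n=|Q|$ and let $m$ be the number of edges, so that $n\le m=O(|\aut|)$. For $S\subseteq Q$, let $\delta(S,\alpha)$ be the set of states reached from $S$ by a path labeled $\alpha$, and put $\mathcal B(\alpha)=\delta(Q,\alpha)$. Since $\mathcal B(\#)=\{s\}$, a word $\alpha\in\Sigma^*$ is accepted exactly when $\mathcal B(\#\alpha)$ meets $F$, as in~\cite{ADPP}.

We work on a RAM with words of $\Theta(\log(m+\sigma))$ bits, and $\log x$ stands for $\max\{1,\log_2x\}$.

\section{Co-lexicographic orders}\label{sec:colex}

\begin{definition}[\cite{CP,PartII}]
A partial order $\preceq$ on $Q$, with strict part $\prec$, is a \emph{co-lex order} if:
\begin{enumerate}
\item (Axiom 1) $\lambda(u)<\lambda(v)$ implies $u\prec v$;
\item (Axiom 2) for edges $(u',u,a)$ and $(v',v,a)$, $u\prec v$ implies $u'\preceq v'$.
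\end{enumerate}
The least width of such an order is denoted by $\wid(\aut)$.
\end{definition}

Comparing the states by $\lambda$ alone gives a co-lex order, so the width is defined. The added loop does not affect Axiom~2, because it is the only edge labeled $\#$.

The two axioms can be read together as a statement about edges, compared first by label and then by source.

\begin{definition}\label{def:phi}
Let $R$ be a relation on $Q$. For edges $e=(u',u,a)$ and $f=(v',v,b)$, write
\[
e\mathrel Rf\iff a<b\ \text{ or }\ (a=b\text{ and }u'\mathrel Rv').
\]
Let $\Phi(R)$ consist of the pairs $(u,v)$ such that $u=v$, or $e\mathrel Rf$ for every edge $e$ entering $u$ and every edge $f$ entering $v$.
\end{definition}

Clearly $\Phi$ is monotone: $R\subseteq R'$ implies $\Phi(R)\subseteq\Phi(R')$. We need two more properties.

\begin{lemma}\label{lem:phi}
If $R$ is a preorder, so is $\Phi(R)$. If $R$ is a co-lex order, then $R\subseteq\Phi(R)$.
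\end{lemma}

\section{Indexing NFAs with sorted arrays}\label{sec:index}

From now on $p=\wid(\aut)$. This number appears in the analysis only and is never computed.

\subsection{Sorting the states}

Start from $Q\times Q$ and apply $\Phi$ until nothing changes. This gives the following.

\begin{lemma}\label{lem:sort}
In polynomial time one can compute a preorder $\sqsubseteq$ with $\Phi(\sqsubseteq)={\sqsubseteq}$, and a partition of $Q$ into $t\le p$ chains $Q_1,\dots,Q_t$ of $\sqsubseteq$.
\end{lemma}

Convexity will always refer to $\sqsubseteq$. List the chains one after the other, each in nondecreasing order, and rename the states $1,\dots,n$ accordingly. Each $Q_i$ is now a range of integers, and we have:
\begin{enumerate}
\item[(A)] if $u\le v$ as integers and $u,v$ lie in the same chain, then $u\sqsubseteq v$;
\item[(B)] if $u\sqsubseteq v$ and $u\ne v$, then $e\sqsubseteq f$ for all edges $e$ entering $u$ and $f$ entering $v$.
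\end{enumerate}
By (A), a convex set meets each $Q_i$ in an interval $[l_i,r_i]$. We write an empty interval as $[n+1,0]$.

\subsection{Indexing the edges}

\begin{definition}
The edges labeled $a$ that go from $Q_i$ to $Q_j$, if there are any, form the \emph{bundle} $(i,a,j)$. A bundle is represented by the array $U$ of its sources and the array $V$ of its targets. Both arrays keep repetitions, are indexed from $1$, and are sorted separately in nondecreasing order. We write $\rank_U(z)$ for the number of entries of $U$ that are at most $z$.
\end{definition}

Two edges $(u',u,a)$ and $(v',v,a)$ of a bundle \emph{cross} if $u'<v'$ and $u>v$. In a co-lex order, Axiom~2 and antisymmetry exclude crossings, so $U[k]$ and $V[k]$ are the ends of the $k$-th edge. In our preorder crossings do occur.

\begin{example}
Let $s=1$ have $a$-edges to $2$ and $3$, and let each of $2,3$ have $b$-edges to the final states $4$ and $5$, where $a<b$. Then $u\sqsubseteq v$ exactly when $\lambda(u)\le\lambda(v)$, and $t=1$. The edges $(2,5,b)$ and $(3,4,b)$ cross, and the arrays $U=(2,2,3,3)$ and $V=(4,4,5,5)$ do not record either of them. However, a convex set contains both of $2,3$ or neither.
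\end{example}

The second part of the next lemma says that crossings are always harmless in this way.

\begin{lemma}\label{lem:step}
Let $S$ be convex and let $a\in\Sigma\cup\{\#\}$. Call an edge \emph{active} if its label is $a$ and its source is in $S$.
\begin{enumerate}
\item The set $\delta(S,a)$ is convex.
\item Let $U,V$ represent a bundle $(i,a,j)$, and let $S\cap Q_i=[l,r]\neq\emptyset$. Put $x=\rank_U(l-1)$ and $y=\rank_U(r)$. Then the targets of the active edges of the bundle are $V[x+1],\dots,V[y]$.
\end{enumerate}
\end{lemma}

Thus $\delta(S,a)$ is determined by its least and greatest state on each chain, and two ranks give the least and greatest state contributed by a bundle. This is Algorithm~\ref{alg:step}.

\begin{algorithm}[ht]
\caption{Reading one letter}\label{alg:step}
\SetKwInOut{Input}{input}
\SetKwInOut{Output}{output}
\Input{The intervals $[l_i,r_i]=S\cap Q_i$ of a convex set $S$, and a letter $a$.}
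\Output{The intervals $[l'_j,r'_j]=\delta(S,a)\cap Q_j$.}
\BlankLine
$[l'_j,r'_j]\leftarrow[n+1,0]$ for $j=1,\dots,t$\;
\ForEach{bundle $(i,a,j)$, with arrays $U,V$, such that $l_i\le r_i$}{
  $x\leftarrow\rank_U(l_i-1)$,\quad $y\leftarrow\rank_U(r_i)$\;
  \If{$x<y$}{
    $l'_j\leftarrow\min(l'_j,V[x+1])$,\quad $r'_j\leftarrow\max(r'_j,V[y])$\;
  }
}
\end{algorithm}

A binary search over the whole of $U$ would cost $O(\log m)$. If there are $K$ bundles, however, every $K$-th state can afford a pointer into each of them.

\begin{lemma}\label{lem:rank}
Any $K$ nonempty sorted arrays with entries in $[1,n]$ and total length $m$ can be preprocessed in polynomial time into $O(n+m)$ words, so that $\rank_U(z)$ takes $O(\log K)$ time for each of the arrays $U$ and each $z\in[0,n]$.
\end{lemma}

Running Algorithm~\ref{alg:step} once per letter now gives the theorem of~\cite{PartII}.

\begin{theorem}\label{thm:main}
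For an NFA $\aut$ of width $p$, an index of $O(|\aut|)$ words can be built in polynomial time. Given $\alpha\in\Sigma^\pi$, the index takes $O(\pi\,p^2\log(p\sigma))$ time to
\begin{itemize}
\item[(i)] count the states at which some path labeled $\alpha$ ends;
\item[(ii)] return unique identifiers for these states;
\item[(iii)] decide whether $\aut$ accepts $\alpha$.
\end{itemize}
\end{theorem}

As in~\cite{PartII}, the identifiers in (ii) are returned as at most $p$ ranges of a stored array, from which they can be listed in constant time each.

The next improvement is not needed for the theorem. It comes from computing together the ranks of all bundles that have the same label and leave the same chain.

\begin{corollary}\label{cor:faster}
Theorem~\ref{thm:main} holds with query time $O(\pi\,p\,(p+\log\sigma))$.
\end{corollary}

\section{Conclusions and further developments}

An NFA can be indexed at its optimal width with one fixed-point iteration, one matching and two sorted arrays per bundle. The index does not need the edges to be free of crossings, so the automaton never has to be turned into one with a narrow co-lex order.

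We aimed at the bounds of~\cite{PartII}, namely polynomial construction time and a linear number of words. The heavier constructions have advantages beyond these. The index of~\cite{Cot} is succinct and is built in $O(m^2+n^{5/2})$ time, and the quotient of~\cite{BKPT} can have smaller width. Given a co-lex order, the index of~\cite{PartI} spends $O(p^2\log\log(p\sigma))$ time per letter, which is less than the bound of Corollary~\ref{cor:faster} when the alphabet is very large compared to $p$. It would be interesting to know whether a proof as short as the present one can also give near-linear construction time.

\appendix

\section{Proofs of Section~\ref{sec:colex}}

\paragraph*{\textbf{Statement of Lemma~\ref{lem:phi}.}}
If $R$ is a preorder, so is $\Phi(R)$. If $R$ is a co-lex order, then $R\subseteq\Phi(R)$.

\paragraph*{\textbf{Proof.}}
Let $R$ be a preorder. Its extension to edges is lexicographic, hence transitive. The relation $\Phi(R)$ is reflexive by definition. For transitivity, let $(u,v),(v,w)\in\Phi(R)$. We may assume $v\notin\{u,w\}$. Choose an edge $f$ entering $v$. For all edges $e$ entering $u$ and $g$ entering $w$ we have $e\mathrel Rf\mathrel Rg$, so $(u,w)\in\Phi(R)$.

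Now let $R$ be a co-lex order $\preceq$, let $u\prec v$, and take edges $e=(u',u,a)$ and $f=(v',v,b)$. Axiom~1 excludes $b<a$. If $a=b$, Axiom~2 gives $u'\preceq v'$. Hence $e\mathrel Rf$. \hfill$\Box$

\section{Proofs of Section~\ref{sec:index}}

\paragraph*{\textbf{Statement of Lemma~\ref{lem:sort}.}}
In polynomial time one can compute a preorder $\sqsubseteq$ with $\Phi(\sqsubseteq)={\sqsubseteq}$, and a partition of $Q$ into $t\le p$ chains of $\sqsubseteq$.

\paragraph*{\textbf{Proof.}}
Put $R_0=Q\times Q$ and $R_{k+1}=\Phi(R_k)$. By induction, using monotonicity and Lemma~\ref{lem:phi}, each $R_k$ is a preorder that contains $R_{k+1}$ and every co-lex order. The sequence therefore reaches a fixed point $\sqsubseteq$ within $n^2$ rounds, and a round inspects $m^2$ pairs of edges. Since $\sqsubseteq$ contains a co-lex order of width $p$, its width is at most $p$.

To compute the chains, fix any enumeration of $Q$. Whenever $u\sqsubseteq v\sqsubseteq u$ and $u$ comes before $v$, discard the pair $(v,u)$. This orders each equivalence class linearly and keeps all comparisons between classes. The result is a partial order with the same chains as $\sqsubseteq$, and we take a minimum chain partition of it. \hfill$\Box$

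\paragraph*{\textbf{Statement of Lemma~\ref{lem:step}.}}
Let $S$ be convex, and call an edge active if its label is $a$ and its source is in $S$. (1)~The set $\delta(S,a)$ is convex. (2)~If $S\cap Q_i=[l,r]\ne\emptyset$, the active edges of a bundle $(i,a,j)$ have targets $V[x+1],\dots,V[y]$, where $x=\rank_U(l-1)$ and $y=\rank_U(r)$.

\paragraph*{\textbf{Proof.}}
Both parts follow from one observation:
\begin{equation}
\text{if $e\sqsubseteq f\sqsubseteq g$ and the edges $e,g$ are active, then $f$ is active.}\tag{$*$}
\end{equation}
Indeed, the label of $f$ is at least $a$ and at most $a$. Its source then lies between the sources of $e$ and $g$, so it belongs to $S$.

(1) Let $u\sqsubseteq v\sqsubseteq w$ with $u,w\in\delta(S,a)$ and $v\notin\{u,w\}$. Take active edges $e$ entering $u$ and $g$ entering $w$, and any edge $f$ entering $v$. By (B), $e\sqsubseteq f\sqsubseteq g$. Thus $f$ is active and $v\in\delta(S,a)$.

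(2) List the edges of the bundle by nondecreasing source. The active ones occupy positions $x+1,\dots,y$, and there is nothing to prove if $x=y$. Suppose that $e$ is listed before $f$ but has a larger target. Then $e\sqsubseteq f$ by (A) applied to the sources, and $f\sqsubseteq e$ by (A) and (B) applied to the targets. By $(*)$, the two edges are both active or both inactive.

Consequently, the target of an active edge is at least every target in positions $1,\dots,x$, and at most every target after position $y$. Sorting the targets within each of these three blocks therefore sorts all of them and produces $V$. The middle block is $V[x+1],\dots,V[y]$. \hfill$\Box$

\paragraph*{\textbf{Statement of Lemma~\ref{lem:rank}.}}
Any $K$ nonempty sorted arrays with entries in $[1,n]$ and total length $m$ can be preprocessed in polynomial time into $O(n+m)$ words, so that $\rank_U(z)$ takes $O(\log K)$ time.

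\paragraph*{\textbf{Proof.}}
For each array $U$, store $0$ and the distinct entries of $U$ in increasing order, each with its rank. Then $\rank_U(z)$ is the rank of the last stored value not exceeding $z$. For each multiple $hK\in[0,n]$, also store a pointer to the last value not exceeding $hK$. The total space is $O(m+K(n/K+1))=O(n+m)$, as $K\le m$.

Given $z$, follow the pointer for $h=\lfloor z/K\rfloor$. Fewer than $K$ integers lie in $(hK,z]$, so the required value is among the first $K$ values starting at the pointer. Binary search finds it. \hfill$\Box$

\paragraph*{\textbf{Statement of Theorem~\ref{thm:main}.}}
For an NFA $\aut$ of width $p$, one can build in polynomial time an index of $O(|\aut|)$ words that, for $\alpha\in\Sigma^\pi$, counts $\mathcal B(\alpha)$, returns its identifiers and decides $\alpha\in\mathcal L(\aut)$ in $O(\pi p^2\log(p\sigma))$ time.

\paragraph*{\textbf{Proof.}}
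Apply Lemma~\ref{lem:sort} and rename the states. The $m$ edges split into $K\le\min\{m,\,t^2(\sigma+1)\}$ bundles. Store the bundles grouped by label, and apply Lemma~\ref{lem:rank} to their arrays $U$. Store also the endpoints of the chains, the array of the original state names, and the numbers $c(z)=|F\cap[1,z]|$ for $0\le z\le n$. This takes polynomial time and $O(m)$ words.

The set $Q$ is convex. By Lemma~\ref{lem:step}, starting from $Q$ and running Algorithm~\ref{alg:step} on the successive letters of $\alpha$ yields the intervals $[l_i,r_i]$ of $\mathcal B(\alpha)$. A step finds the bundles labeled $a$ by binary search among the labels, in $O(\log\sigma)$ time. There are at most $t^2$ of them, and each costs $O(\log K)$. Since $t\le p$, a step takes $O(p^2\log(p\sigma))$ time.

For (i), add up the sizes of the nonempty intervals. For (ii), return these intervals as ranges of the array of names. For (iii), search $\#\alpha$ instead, and accept if $c(r_i)>c(l_i-1)$ for some nonempty interval. The answers for the empty string can be stored in advance. \hfill$\Box$

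\paragraph*{\textbf{Statement of Corollary~\ref{cor:faster}.}}
Theorem~\ref{thm:main} holds with query time $O(\pi p(p+\log\sigma))$.

\paragraph*{\textbf{Proof.}}
For each label $a$ that occurs, list the $a$-edges by source, recording the chain of each target. Apply Lemma~\ref{lem:rank} to the sources in these at most $\sigma+1$ lists. The $a$-edges leaving $Q_i$ form a segment of their list. For $z\in\{l_i-1,r_i\}$, two ranks locate in $O(\log\sigma)$ time the prefix of this segment whose sources are at most $z$. For every $j$, the number of edges of this prefix that end in $Q_j$ is the value $\rank_U(z)$ for the bundle $(i,a,j)$.

Store these $t$ counts for each prefix of a segment whose length is a positive multiple of $t$. This takes $O(m)$ words overall. The counts for any prefix are obtained from the preceding stored counts, or from zeros, by scanning fewer than $t$ edges. All the ranks that Algorithm~\ref{alg:step} needs for one $i$ thus cost $O(t+\log\sigma)$, and a step costs $O(t(t+\log\sigma))$. \hfill$\Box$

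\end{document}
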